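\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\glie{\mathfrak g}
\newcommand\hlie{\mathfrak h}
\newcommand\plie{\mathfrak p}
\newcommand\ilie{\mathfrak i}
\newcommand\hD{\widehat\Delta}
\newcommand\hP{\widehat\Pi}
\newcommand\hW{\widehat W}
\newcommand\hV{\widehat V}
\newcommand\hQ{\widehat Q}
\newcommand\Fab{\mathcal F^{ab}}
\newcommand\Ab{\mathcal Ab}

\begin{document}

\title[Abelian ideals of a parabolic subalgebra]{A short proof of the weighted
count of abelian ideals of a parabolic subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Righi extended Peterson's $2^l$ theorem to a weighted count of the abelian
ideals of a parabolic subalgebra of a simple Lie algebra. We prove this
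identity by integrating one exponential over a cone. The argument is the same
in all types and computes no distance or Euclidean volume. It assumes no
earlier result on abelian ideals, so it also proves Peterson's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\glie$ is a simple Lie algebra over $\mathbb C$, with Cartan
subalgebra $\hlie$, root system $\Delta$, positive roots $\Delta^+$ and simple
roots $\Pi=\{\alpha_1,\dots,\alpha_l\}$. A subset $I\subset\Pi$ determines the
subsystem $\Delta_I=\Delta\cap\Z I$ and the parabolic subalgebra $\plie_I$
spanned by $\hlie$ and the root spaces $\glie_\alpha$,
$\alpha\in\Delta^+\cup\Delta_I$. Write the highest root as
$\theta=\sum_{i=1}^l n_i\alpha_i$. Adjoin to $\Pi$ the affine simple root
$\alpha_0$, with $n_0=1$, to obtain $\hP$. For $J\subset\hP$, put
$n_J=\prod_{\alpha_j\in J}n_j$.

Peterson attached an element of the affine Weyl group $\hW$ to each abelian
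ideal of the Borel subalgebra $\plie_\emptyset$, and showed that there are
$2^l$ such ideals (see \cite{Ko}). Cellini and Papi \cite{CP} explained this
number by proving that the corresponding alcoves tile the double $2A$ of the
fundamental alcove. Suter \cite{Su} compared the volumes of the facets of $A$
and used them to measure a facet of $2A$.

For arbitrary $I$, let $\Ab_I\subset\hW$ be the set of elements attached to the
abelian ideals of $\plie_I$. Each $w\in\Ab_I$ satisfies $w^{-1}(I)\subset\hP$,
and Righi \cite[Theorem 4.7]{R} proved that
\begin{equation}\label{main}
\frac1{n_I}\sum_{w\in\Ab_I}n_{w^{-1}(I)}=2^{\,l-\sharp I}.
\end{equation}
The proof in \cite{R} starts from the results of \cite{CP}, tiles a face of
$2A$ by faces of alcoves, and compares the Euclidean volumes of the tiles. The
comparison is an induction on $\sharp I$. It rests on tables of distances,
computed separately for subdiagrams of types $A$, $C$ and $D$
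\cite[Lemma 4.6]{R}. In the classical types, Chari, Dolbin and Ridenour
\cite{CDR} later counted the abelian ideals of $\plie_I$ by listing antichains
type by type. We know of no other proof of \eqref{main}.

Our aim is a short uniform proof of \eqref{main} (Theorem \ref{thm}). We keep
from \cite{CP}, \cite{Su} and \cite{R} the idea of measuring $2A$, or one of
its faces, in two ways, and we make two changes.

First, we replace each face by the cone over it, and we normalize the measure
by the affine root lattice instead of the scalar product. Every $w(\hP)$ is a
basis of this lattice, so every tile is an orthant in unimodular coordinates.
If $\delta$ denotes the null root, the integral of $e^{-\delta}$ over a tile is
then a product of numbers $1/n_j$, and no comparison of tiles is needed.
Exponential integrals over cones are a classical tool in the study of
polytopes; see \cite{Ba}.

Second, we obtain the tiling by reading off the ideal directly from a generic
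point of the cone. This is Shi's correspondence between ideals and dominant
regions \cite{Sh}. Its restriction to faces of the dominant chamber was
pointed out by Panyushev \cite[Section 3]{P2}.

Section 2 collects what we need on affine roots. Section 3 constructs the set
$\Ab_I$, and Section 4 contains the tiling and the integral. Section 5 gives an
example and deduces the volume relation of \cite{R}. We do not revisit the
enumeration by diagrams in \cite[Section 5]{R}, which is independent of
\eqref{main}.

\section{Generalities on affine roots}

Let $V=\R\Pi$, with its invariant scalar product. Extend the product to
$\hV=V\oplus\R\delta$ by $(\delta,\hV)=0$. It is convenient to count the
imaginary roots among the affine roots, so we set
$$
\hD=\{\mu+k\delta;\ \mu\in\Delta\cup\{0\},\ k\in\Z\}\setminus\{0\}.
$$
The root $\mu+k\delta$ has \emph{level} $k$, and it is \emph{real} if
$\mu\neq0$. The set $\hD^+$ of positive roots consists of $\Delta^+$ and all
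roots of positive level. We have $\alpha_0=\delta-\theta$, and $\hW$ is
generated by the reflections $s_0,\dots,s_l$ of $\hV$ in
$\alpha_0,\dots,\alpha_l$. Let $\hQ=\Z\Pi\oplus\Z\delta$.

We use the following standard facts \cite[Chapters 3 and 6]{Kac}.
\begin{itemize}
\item[(R1)] $\hP$ is a basis of the lattice $\hQ$. The positive roots are the
roots with non-negative coordinates in this basis, and
$\delta=\sum_{j=0}^l n_j\alpha_j$.
\item[(R2)] $\hW$ preserves $\hD$, $\hQ$ and the form $(\cdot,\cdot)$, and it
fixes $\delta$.
\item[(R3)] $s_j$ permutes $\hD^+\setminus\{\alpha_j\}$. The only element of
$\hW$ that preserves $\hD^+$ is the identity.
\end{itemize}

\begin{lemma}\label{simple}
Let $w\in\hW$ and let $\beta\in w(\hD^+)$ be real. If $\beta$ is not a sum of
two elements of $w(\hD^+)$, then $\beta\in w(\hP)$.
\end{lemma}

\begin{proof}
By (R2) we may take $w=1$. Since $(\beta,\beta)>0$, some $\alpha_j$ occurring
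in $\beta$ satisfies $(\beta,\alpha_j)>0$. The components of $\beta$ and
$\alpha_j$ in $V$ are then elements of $\Delta$ with positive scalar product,
so their difference lies in $\Delta\cup\{0\}$. Thus $\beta-\alpha_j$ is zero or
a root, and its coordinates are non-negative. By hypothesis it is not a
positive root, so $\beta=\alpha_j$.
\end{proof}

\section{Elements of $\hW$ attached to abelian ideals}

Let $\ilie$ be an abelian ideal of $\plie_I$. If $h\in\ilie\cap\hlie$, then
$[h,[h,\plie_I]]=0$, so every simple root vanishes on $h$ and $h=0$. Being
$\hlie$-stable, $\ilie$ is therefore a sum of root spaces. None of these roots
is in $\Delta_I$, because
$0\neq[\glie_\alpha,\glie_{-\alpha}]\subset\hlie$. So the abelian ideals of
$\plie_I$ are the spaces $\bigoplus_{\varphi\in\Phi}\glie_\varphi$, where
$\Phi\subset\Delta^+\setminus\Delta_I$ satisfies:
\begin{itemize}
\item[(A1)] if $\varphi\in\Phi$, $\beta\in\Delta^+\cup\Delta_I$ and
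$\varphi+\beta\in\Delta$, then $\varphi+\beta\in\Phi$;
\item[(A2)] no sum of two elements of $\Phi$ lies in $\Delta$.
\end{itemize}
Denote by $\Fab_I$ the set of these $\Phi$, and note that
$\Fab_I\subset\Fab_\emptyset$.

For $\Phi\in\Fab_I$, change the signs of the roots $\delta-\varphi$,
$\varphi\in\Phi$, in $\hD^+$. This gives the set
$$
P_\Phi=\bigl(\hD^+\setminus(\delta-\Phi)\bigr)\cup(\Phi-\delta).
$$
Its elements of level at most $0$ are those of $\Delta^+$ and of
$\Phi-\delta$.

The next proposition gives a meaning to the left side of \eqref{main}. Part (a)
is due to Peterson (see \cite{Ko}, \cite{CP}), and the induction on $\Phi$ is a
familiar one (see \cite{P1}). Part (b) is found in \cite[Section 2]{P2} and
\cite[Theorem 3.3]{R}. We derive both from Lemma \ref{simple}.

\begin{prop}\label{element}
Let $\Phi\in\Fab_I$.

{\rm(a)} Exactly one element $w_\Phi\in\hW$ satisfies $w_\Phi(\hD^+)=P_\Phi$.

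{\rm(b)} We have $I\subset w_\Phi(\hP)$.
\end{prop}

\begin{proof}
(a) Uniqueness follows from (R3). We prove existence for all
$\Phi\in\Fab_\emptyset$ by induction on $\sharp\Phi$, starting from
$w_\emptyset=1$. Choose $\varphi\in\Phi$ of least height. Then
$\Psi=\Phi\setminus\{\varphi\}$ is in $\Fab_\emptyset$, and
$\delta-\varphi\in P_\Psi=w_\Psi(\hD^+)$.

Suppose that $\delta-\varphi=\gamma+\gamma'$ with $\gamma,\gamma'\in P_\Psi$.
One summand, say $\gamma$, has level at most $0$. If $\gamma\in\Delta^+$, then
$\gamma'=\delta-(\varphi+\gamma)$. So $\varphi+\gamma$ is a root, it lies in
$\Psi$ by (A1), and this contradicts $\gamma'\in P_\Psi$. If
$\gamma=\psi-\delta$ with $\psi\in\Psi$, then $\gamma'=2\delta-(\varphi+\psi)$
is not a root, by (A2).

Lemma \ref{simple} now gives $\delta-\varphi=w_\Psi(\alpha_j)$ for some $j$. By
(R3), the set $w_\Psi s_j(\hD^+)$ is $P_\Psi$ with $\delta-\varphi$ replaced by
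its opposite, which is $P_\Phi$.

(b) Let $\alpha\in I$, and suppose that $\alpha=\gamma+\gamma'$ with
$\gamma,\gamma'\in P_\Phi$. As $\alpha$ is simple, the summands are not both of
level $0$. We may therefore write $\gamma=\varphi-\delta$ and
$\gamma'=\delta-(\varphi-\alpha)$ with $\varphi\in\Phi$. Since
$\varphi\notin\Delta_I$, the difference $\varphi-\alpha$ is non-zero, hence a
root. It lies in $\Phi$ by (A1), and this contradicts $\gamma'\in P_\Phi$. So
$\alpha\in w_\Phi(\hP)$ by Lemma \ref{simple}.
\end{proof}

Condition (a) says that the inversion set
$\{\beta\in\hD^+;\ w_\Phi^{-1}(\beta)\notin\hD^+\}$ equals $\delta-\Phi$. Hence
$w_\Phi$ determines $\Phi$, and it is the element attached to $\Phi$ in
\cite{CP} and \cite{R}. The index set in \eqref{main} is
$\Ab_I=\{w_\Phi;\ \Phi\in\Fab_I\}$.

\section{An integral over the cone on a face of $2A$}

Fix $I\subset\Pi$. Let $X$ be the space of linear forms on $\hV$ that vanish on
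$I$. We regard each $\gamma\in\hV$ as a linear function $x\mapsto\gamma(x)$ on
$X$.

If $B$ is a basis of the lattice $\hQ$ containing $I$, the elements of
$B\setminus I$ are coordinates on $X$. Any two such coordinate systems are
bases of the lattice $\hQ/\Z I$, so they differ by a matrix of determinant
$\pm1$. \emph{They therefore define the same Lebesgue measure $dx$ on $X$.}
This applies to $B=\Pi\cup\{\delta\}$. By (R1), (R2) and Proposition
\ref{element}(b), it also applies to $B=w(\hP)$ for every $w\in\Ab_I$.

Consider the cones
\begin{align*}
K&=\{x\in X;\ \alpha(x)\geqslant0\text{ for all }\alpha\in\Pi,\
\theta(x)\leqslant2\delta(x)\},\\
K_\Phi&=\{x\in X;\ \gamma(x)\geqslant0\text{ for all }\gamma\in P_\Phi\},
\qquad\Phi\in\Fab_I.
\end{align*}
Since $P_\Phi$ contains $\Pi$ and $2\delta-\theta$, we have $K_\Phi\subset K$.

\begin{lemma}\label{tiling}
Almost every point of $K$ lies in exactly one of the cones $K_\Phi$,
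$\Phi\in\Fab_I$.
\end{lemma}

\begin{proof}
For $\mu\in\Delta^+$, the root $\delta-\mu$ is not in the span of $I$, so its
zero set in $X$ is a hyperplane. Let $x\in K$ avoid these finitely many
hyperplanes. We have
$$
0\leqslant\mu(x)\leqslant\theta(x)\leqslant2\delta(x)
\quad\text{for all }\mu\in\Delta^+.
$$
Hence the only elements of $\hD^+$ that can be negative at $x$ are the
$\delta-\mu$ with $\mu\in\Delta^+$. The set $P_\Phi$ contains $\mu-\delta$ if
$\mu\in\Phi$, and $\delta-\mu$ otherwise. So $x\in K_\Phi$ if and only if
$\Phi$ equals
$$
\Phi(x)=\{\mu\in\Delta^+;\ \mu(x)>\delta(x)\}.
$$

It remains to check that $\Phi(x)\in\Fab_I$. As $\delta(x)\geqslant0$, every
$\mu\in\Delta$ with $\mu(x)>\delta(x)$ lies in $\Delta^+\setminus\Delta_I$.
Condition (A1) holds because $\beta(x)\geqslant0$ for all
$\beta\in\Delta^+\cup\Delta_I$. Condition (A2) holds because a sum of two
elements of $\Phi(x)$ takes at $x$ a value greater than
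$2\delta(x)\geqslant\theta(x)$.
\end{proof}

\begin{theorem}[Righi]\label{thm}
For every simple Lie algebra $\glie$ and every $I\subset\Pi$,
$$
\frac1{n_I}\sum_{w\in\Ab_I}n_{w^{-1}(I)}=2^{\,l-\sharp I}.
$$
\end{theorem}

\begin{proof}
Put $n=n_0n_1\cdots n_l$. Let $\Phi\in\Fab_I$, $w=w_\Phi$ and $J=w^{-1}(I)$.
Use on $X$ the coordinates $y_j=w(\alpha_j)$, for $\alpha_j\in\hP\setminus J$.
Since $P_\Phi=w(\hD^+)$, the cone $K_\Phi$ is the orthant where all
$y_j\geqslant0$. Moreover $\delta=w(\delta)=\sum_j n_jy_j$ on $X$. Therefore
\begin{equation}\label{tile}
\int_{K_\Phi}e^{-\delta(x)}\,dx
=\prod_{\alpha_j\in\hP\setminus J}\int_0^\infty e^{-n_jy_j}\,dy_j
=\frac{n_J}{n}.
\end{equation}

Now use the coordinates $t=\delta$ and $x_i=\alpha_i$, for
$\alpha_i\in\Pi\setminus I$. The cone $K$ is given by $x_i\geqslant0$ and
$t\geqslant\frac12\sum_i n_ix_i$. Integrating first in $t$, we find
\begin{equation}\label{whole}
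\int_Ke^{-\delta(x)}\,dx
=\prod_{\alpha_i\in\Pi\setminus I}\int_0^\infty e^{-n_ix_i/2}\,dx_i
=2^{\,l-\sharp I}\,\frac{n_I}{n}.
\end{equation}
By Lemma \ref{tiling}, the integral \eqref{whole} is the sum of the integrals
\eqref{tile} over all $\Phi\in\Fab_I$. Multiplying by $n/n_I$ gives the
theorem.
\end{proof}

We recover Peterson's theorem and \cite[Theorem 4.8]{R}.

\begin{corollary}
If $I=\emptyset$, or if $\glie$ has type $A_l$ or $C_l$, the number of abelian
ideals of $\plie_I$ is $2^{\,l-\sharp I}$.
\end{corollary}

\begin{proof}
It suffices to see that $n_{w^{-1}(I)}=n_I$ for all $w\in\Ab_I$. For
$I=\emptyset$ both products are empty. In types $A$ and $C$, we have $n_j=1$ if
$\alpha_j$ is long and $n_j=2$ if it is short, and $w$ preserves lengths.
\end{proof}

\section{Remarks}

\subsection{An example}
In type $B_3$ we have $\theta=\alpha_1+2\alpha_2+2\alpha_3$. For
$I=\{\alpha_1\}$, the elements of $\Fab_I$ are
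$$
\emptyset,\qquad\{\theta\},\qquad
\{\theta,\ \theta-\alpha_2,\ \theta-\alpha_1-\alpha_2\}.
$$
The corresponding $w$ are $1$, $s_0$ and $s_0s_2s_1$, for which
$w^{-1}(\alpha_1)$ is $\alpha_1$, $\alpha_1$ and $\alpha_2$ respectively. The
theorem reads $1+1+2=2^2$.

\subsection{Relation with Euclidean volumes}
Identify $v\in V$ with the linear form $\mu+k\delta\mapsto(\mu,v)+k$ on $\hV$.
Then $V$ becomes the hyperplane $\delta=1$ of $\hV^*$, on which $\hW$ acts by
isometries. For $J\subsetneq\hP$, let $F_J$ be the face of $\overline A$ on
which the roots of $J$ vanish. The section of $K$ by $\delta=1$ is $2F_I$.

Let $w$ be any element of $\hW$ such that $J=w^{-1}(I)\subset\hP$. The cone in
$X$ on which $w(\hP)$ is non-negative has section $w(F_J)$, and the computation
\eqref{tile} applies to it unchanged. Slicing by the level sets of $\delta$
shows that the integral is the Euclidean volume of the section times a constant
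depending only on $I$. Comparing with $w=1$, we obtain
$$
\frac{\mathrm{Vol}_{l-\sharp I}(F_J)}{n_J}
=\frac{\mathrm{Vol}_{l-\sharp I}(F_I)}{n_I}.
$$
This is \cite[Proposition 4.5]{R}, the step proved there case by case.

\end{document}
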